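# Minimizing the Profligacy of Searches over Arbitrary Reset Timings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The profligacy of a fixed-duration search weighs its mean cost against its probability of success, at a level of investment $\lambda$. It has so far been minimized over the rate of Poissonian resetting. We minimize it over all protocols, deterministic or random, whose reset times do not depend on the searcher's position. The cost per reset is the distance raised to any power $0<n\le2$. For both free diffusion and Brownian bridges, we prove that a mixture of at most two periodic schedules is optimal and that a nonzero Poissonian rate never is. For free diffusion we obtain the complete phase diagram. The mean number of resets climbs a continuous staircase as $\lambda$ grows, and the number of transitions is given exactly and is independent of $n$. For nearby targets the optimum improves on the best Poissonian search by an unbounded factor.

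## I. Introduction

Most searches run against a clock and on a budget. A rescue flight, a foraging trip and a randomized computation must all stop at some point, and any measure that raises the chance of success before then has a price. Stochastic resetting [1,2] is among the simplest such measures. Its cost has been studied for diffusion and lattice walks [3,4], and the mean search time has been optimized under energetic and resource constraints [5,6].

Sunil, Blythe, Evans and Majumdar [7] expressed the fixed-duration trade-off through one quantity, the *profligacy*. They minimized it numerically over a constant resetting rate, for Resetting Brownian Motion (RBM) and the Resetting Brownian Bridge (RBB) [8], with linear and quadratic costs. They found continuous and discontinuous transitions, a tricritical point and overhangs, and explained these by a Landau-like expansion. They also asked whether such transitions occur for other searches.

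Without a deadline, periodic restart minimizes the mean completion time [9–11]. That result relies on the problem looking the same after every reset, which a deadline rules out. The cost-free deadline problem was studied in Refs. [12–14]. In particular, van Moorsel and Wolter [12] observed that the runs of an optimal schedule end at equal hazard rates. For diffusion the hazard rate is not monotone, so this condition still allows unequal runs. It also does not determine how the optimum changes with the budget when resets are costly.

Here we minimize the profligacy over every probability law for the reset times. The resulting phase diagram differs qualitatively from those of Ref. [7]. The discontinuous transitions disappear, and a cascade of continuous ones takes their place.

Section II treats the profligacy of randomized searches. Section III defines the protocols, and Section IV gives their costs and success probabilities. Section V states the results, and Section VI derives the free phase diagram. Section VII concludes, and the appendices contain the remaining proofs.

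## II. Profligacy of a randomized search

Following Ref. [7], a search with mean cost $\langle C\rangle$ and success probability $P_{\rm s}$ has profligacy
$$
\xi=\langle C\rangle-\lambda\ln P_{\rm s},\qquad\lambda>0. \tag{1}
$$
Suppose that a searcher may draw its strategy at random. Both $\langle C\rangle$ and $P_{\rm s}$ are linear in the mixing probabilities, so the set $\mathcal K$ of attainable pairs $(\langle C\rangle,P_{\rm s})$ is convex. Such convexification is standard in constrained control [15]. Here it has the following consequence.

**Proposition 1.** *Let $\mathcal K$ be convex, and let $\xi$ attain a finite minimum $\xi^*$ for each $\lambda$. The optimal pair $(C^*,P^*)$ is unique. It is characterized by minimizing $\langle C\rangle-\mu P_{\rm s}$ over $\mathcal K$, with $\mu=\lambda/P^*$. For $\lambda<\lambda'$,*
$$
0\le C^*(\lambda')-C^*(\lambda)\le\lambda'-\lambda,\qquad 1\le\frac{P^*(\lambda')}{P^*(\lambda)}\le\frac{\lambda'}{\lambda}. \tag{2}
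$$

*Proof.* The function (1) is convex, and strictly so in $P_{\rm s}$. This gives uniqueness, and the characterization is the first-order condition for a convex minimum.

Let $(C,P)$ and $(C',P')$ be optimal at $\lambda$ and $\lambda'$. Adding their optimality inequalities for $\xi$ gives $P\le P'$. The two linear problems give
$$\mu(P'-P)\le C'-C\le\mu'(P'-P).$$
Hence $\mu\le\mu'$, which also holds trivially if $P=P'$. This is the bound on $P'/P$. Finally, $C'-C\le\lambda'-\mu'P\le\lambda'-\lambda$. ∎

Thus $d\xi^*/d\lambda=-\ln P^*$ is continuous for any search process that allows mixing. The jumps in Ref. [7] depend on every searcher using the same rate.

## III. Resetting protocols

A particle with diffusion constant $D$ starts at the origin and seeks a target at $m>0$ during a time $t_f$. Put $M=m/\sqrt{2Dt_f}$. We measure time in units of $m^2/2D$, so the search lasts for
$$L=1/M^2.$$

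A *schedule* $\omega=(\tau_1,\dots,\tau_N;s)$ consists of $N\ge0$ runs of lengths $\tau_i>0$, each ended by a reset to the origin, followed by a final run of length $s=L-\sum_i\tau_i\ge0$. It is *periodic* if all the $\tau_i$ are equal. A *protocol* is any probability distribution over schedules, sampled independently of the Brownian noise. This includes constant and time-dependent rates, renewal processes and correlated reset times. Position-dependent rules [16,17] are not included.

We consider two ensembles.

- In the *free* ensemble, all runs are unconstrained. RBM is one such protocol.
- In the *bridge* ensemble, the final run is a Brownian bridge back to the origin. The case $s=0$ means a reset at $t_f$.

Conditioning RBM to end at the origin reweights its schedules by $s^{-1/2}$ and turns the final run into a bridge, leaving the earlier runs unconstrained. Hence RBB is a protocol in the bridge ensemble.

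## IV. Cost and success probability

As in Ref. [7], a reset from $x$ costs $(\sqrt2|y|)^n$, where $y=x/\sqrt{2Dt_f}$, and resets are paid for throughout the search. We take $0<n\le2$ and write $p=n/2$. The Gaussian moments give the mean cost of a schedule:
$$
C(\omega)=\kappa A,\qquad A=\sum_{i=1}^N\tau_i^{\,p},\qquad\kappa=c_nM^n,\qquad c_n=\frac{2^n}{\sqrt\pi}\,\Gamma\!\left(\frac{n+1}2\right). \tag{3}
$$
The runs are independent, so the failure probability is
$$
Q(\omega)=q_e(s)\prod_{i=1}^Nq(\tau_i),\qquad q(\tau)=\operatorname{erf}\frac1{\sqrt{2\tau}}. \tag{4}
$$
Here $q_e=q$ in the free ensemble and $q_e(s)=1-e^{-2/s}$ in the bridge ensemble. We write $h=-\ln q$, $h_e=-\ln q_e$, $H=-\ln Q$ and $P=1-Q$. Without resets, the failure and success probabilities are $Q_0=q_e(L)$ and $P_0=1-Q_0$.

Call a schedule *$\mu$-optimal* if it minimizes
$$
W_\mu=C+\mu Q \tag{5}
$$
over all schedules. By Proposition 1, a protocol is optimal exactly when almost all its schedules are $\mu$-optimal with $\mu=\lambda/P_{\rm s}$.

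Appendix A shows that $h$ is strictly convex below a point $\tau_c$ and strictly concave above it. It also shows that $h(\tau)/\tau$ has a single maximum, $\gamma\approx0.383$, at $\tau_*\approx0.881$. We further define
$$\gamma_p=\max_{\tau>0}h(\tau)/\tau^p,\qquad\tau_0=10/21.$$

## V. Minimizing profligacy

### A. Form of the optimal protocol

**Theorem 1.** *In either ensemble, the profligacy attains its minimum over all protocols. An optimal protocol uses only periodic schedules, with $N\le\max(1,2.1/M^2)$, and two schedules suffice. Moreover,*
$$
\xi^*=\max_{\mu>0}\Big\{\lambda-\mu+\lambda\ln\frac\mu\lambda+\min_{N,\tau}\big[\kappa N\tau^p+\mu\,q(\tau)^Nq_e(L-N\tau)\big]\Big\}, \tag{6}
$$
*where $N\ge0$ is an integer and $0\le N\tau\le L$.*

The proof is in Appendix B. A Poisson process has an unbounded number of resets, so every nonzero Poissonian rate is strictly suboptimal.

### B. Free ensemble

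For $j\ge1$, let $M_j$ be the unique positive root of
$$
\Big[\operatorname{erf}\big(M\sqrt{(j+1)/2}\big)\Big]^{j+1}=\Big[\operatorname{erf}\big(M\sqrt{j/2}\big)\Big]^{j}. \tag{7}
$$
These roots decrease to zero, starting from $M_1\approx0.888$ and $M_2\approx0.679$. Let $J=J(M)$ be the number of indices $j$ with $M<M_j$.

**Theorem 2.** *In the free ensemble the optimal protocol is unique. If $M\ge M_1$, it never resets. If $M<M_1$, there are investments*
$$0<\lambda_1^-<\lambda_1^+<\lambda_2^-<\dots<\lambda_J^-<\lambda_J^+<\infty$$
*with the following properties, where $\lambda_0^+=0$ and $\lambda_{J+1}^-=\infty$.*

*(a) For $\lambda_N^+\le\lambda\le\lambda_{N+1}^-$, the protocol is a single periodic schedule with $N$ resets. If $N\ge1$, its period $\tau$ increases continuously with $\lambda$ and satisfies $\tau_0<\tau<s=L-N\tau$ and*
$$
\lambda=\frac{\kappa p\,\tau^{p-1}}{h'(\tau)-h'(s)}\left[\frac1{q(\tau)^Nq(s)}-1\right]. \tag{8}
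$$

*(b) For $\lambda_j^-<\lambda<\lambda_j^+$, the protocol mixes the two schedules that are optimal at the ends of this window. In the window,*
$$
\langle N\rangle=j-1+\frac{\lambda-\lambda_j^-}{\lambda_j^+-\lambda_j^-},\qquad P^*\propto\lambda,\qquad\frac{dC^*}{d\lambda}=1. \tag{9}
$$

*(c) There are exactly $2J$ transitions, located at the $\lambda_j^\pm$. At each one, $d\xi^*/d\lambda$ is continuous and $d^2\xi^*/d\lambda^2$ jumps.*

The mean number of resets therefore has a plateau at every integer from $0$ to $J$, with linear ramps between them. The onset of resetting is at
$$
\lambda_1^-=P_0\min_\tau\frac{\kappa\tau^p}{q(L)-q(\tau)q(L-\tau)}, \tag{10}
$$
where the minimum is over those $\tau$ for which the denominator is positive.

The number of transitions does not depend on the cost exponent, and it grows as $2/(\tau_*M^2)$ when $M\to0$. Resetting is useful up to $M_1\approx0.888$, beyond the Poissonian threshold $M_{\rm T}=0.8198\ldots$ of Refs. [7,8].

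### C. Bridge ensemble

**Theorem 3.** *In the bridge ensemble the following hold.*

*(a) Let $M\ge5/4$, $P_0=e^{-2M^2}$ and $P_1=\operatorname{erfc}(M/\sqrt2)$. The unique optimal protocol resets once, at $t_f$, with probability*
$$
f=\min\left\{1,\max\left\{0,\frac\lambda{c_n}-\frac{P_0}{P_1-P_0}\right\}\right\}, \tag{11}
$$
*and otherwise does not reset.*

*(b) There is a constant $\tau_B>0$, depending only on $n$, with the following property. For each $N\ge0$ with $2/\ln2+N\tau_B<1/M^2$, there is an interval of $\lambda$ on which the optimal protocol has exactly $N$ resets.*

*(c) If $M$ is none of the $M_j$, then for all sufficiently large $\lambda$ the optimal protocol consists of $J+1$ equal runs, with the last reset at $t_f$.*

The proof is in Appendix C. The number of phases again grows at least as $M^{-2}$. At large investment, the obligation to return to base does not lower the attainable success probability.

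### D. Comparison with Poissonian resetting

**Proposition 2.** *In either ensemble, the best Poissonian rate is zero whenever $\lambda<c_nP_0/(2Q_0)$.*

*In the free ensemble, let $M\to0$ at fixed $\lambda$, and put $\Lambda=\lambda Q_0/\kappa$. Then the best Poissonian profligacy is $\xi_{\rm Poi}\simeq\kappa\Lambda$. If $\Lambda>1$, the optimum over all protocols is*
$$
\xi^*=\frac\kappa{\gamma_p}\big[\ln\Lambda+O(1)\big], \tag{12}
$$
*where the bound on the $O(1)$ term, for small enough $M$, depends only on $n$.*

The proof is in Appendix D. For a quadratic cost it gives
$$\xi^*\simeq\frac2\gamma M^2\ln\frac1M,\qquad\xi_{\rm Poi}\simeq\sqrt{\frac2\pi}\,\lambda M.$$
For a linear cost $\Lambda\to\lambda/\sqrt2$, so the ratio $\xi_{\rm Poi}/\xi^*$ at small $M$ grows as $\lambda/\ln\lambda$. In both cases the improvement is unbounded.

## VI. Common-tangent theory

We now prove Theorem 2. Appendix B shows that, in the free ensemble, a $\mu$-optimal schedule with $N\ge1$ is periodic, has $s>\tau>\tau_0>\tau_c$, and satisfies
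$$
G(\tau,\theta)=\frac\kappa{\mu Q},\qquad\partial_\tau G(\tau,\theta)<0. \tag{13}
$$
Here $\theta=h'(s)$ and $G(\tau,\theta)=\tau^{1-p}[h'(\tau)-\theta]/p$.

### A. Ordering of the optimal schedules

We use an increasing-differences argument, in the spirit of Topkis [18]. Label periodic schedules by $(N,A)$ and allow $N$ to be real. Then
$$\tau=(A/N)^{1/p},\qquad s=L-A^{1/p}N^{1-1/p},\qquad H=Nh(\tau)+h(s),$$
and $\partial_AH=G(\tau,h'(s))$.

Suppose that $(N_1,A_1)$ and $(N_2,A_2)$ are distinct optimal schedules, possibly for different $\mu$, with $N_1\ge N_2\ge1$ and $A_1\le A_2$. Consider the rectangle with these corners.

On it, $\tau$ is strictly increasing in $A$ and strictly decreasing in $N$. The length $s$ is decreasing in $A$ and nondecreasing in $N$, so $s\ge s_2>\tau_c$. Hence $\theta=h'(s)$ is increasing in $A$ and nonincreasing in $N$. Both $\tau$ and $\theta$ are thus smallest at $(N_1,A_1)$.

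With $\epsilon=-\tau h''/h'$, we have
$$
\partial_\tau G=\frac{h'(\tau)}{p\tau^p}\left[(1-p)\Big(1-\frac\theta{h'(\tau)}\Big)-\epsilon(\tau)\right]. \tag{14}
$$
The bracket is negative at $(N_1,A_1)$ by (13). It stays negative when $\tau$ or $\theta$ increases, because $h'$ decreases beyond $\tau_c$ and $\epsilon$ increases (Appendix A). Also $\partial_\theta G<0$. Therefore, throughout the rectangle, $\partial_AH$ is strictly decreasing in $A$ and strictly increasing in $N$. This excludes two situations.

1. Suppose $N_1>N_2$ and $A_1<A_2$. Then
$$H(N_1,A_2)-H(N_2,A_2)>H(N_1,A_1)-H(N_2,A_1).$$
An optimal schedule maximizes $H$ at its own cost, so the left side is at most zero and the right side is at least zero. This is a contradiction.

2. Suppose both schedules are optimal for the same $\mu$. Then $Q_2\le Q_1$, so (13) gives $G_2\ge G_1$. The monotonicity just proved gives $G_2<G_1$, again a contradiction.

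By the second point, two distinct $\mu$-optimal schedules have different $N$, and the one with more resets costs strictly more.

If $\mu<\mu'$, the two optimality inequalities give $A\le A'$. When $A<A'$, the first point gives $N\le N'$. When $A=A'$, both schedules are $\mu$-optimal and hence coincide. The case $N'=0$ is immediate from $A\le A'=0$. Thus **$N$ is nondecreasing in $\mu$**.

### B. No number of resets is skipped

This step applies to both ensembles. For $0<\theta<\gamma$, define
$$k=\max_{\tau>0}\frac{h(\tau)-\theta\tau}{\tau^p}>0.$$
The maximizer $\hat\tau(\theta)$ is unique. Indeed, two maximizers would give three zeros of $h'-\theta-kp\tau^{p-1}$, contrary to Lemma 2(i) in Appendix A. Since $h(\hat\tau)/\hat\tau>\theta$, the maximizer stays in a compact set as $\theta$ varies locally. It is therefore continuous in $\theta$, and it tends to $\tau_*$ as $\theta\to\gamma$. Set $\hat\tau(\gamma)=\tau_*$.

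Let $h_e(s)/s$ have its maximum $\gamma_e\le\gamma$ at $s_e$. For $\hat s>s_e$, the tangent to $h_e$ at $\hat s$ has slope in $(0,\gamma_e)$ and positive intercept. Because $h_e$ is first convex and then concave, this tangent lies strictly above $h_e$ away from $\hat s$. Appendix C verifies these properties for bridges.

Suppose that $N\ge1$ and
$$
s_e+N\hat\tau(\gamma_e)<L. \tag{15}
$$
By the intermediate value theorem, some $\hat s\in(s_e,L)$ satisfies $\hat s+N\hat\tau(\theta)=L$ with $\theta=h_e'(\hat s)$. Let $\hat\omega$ be the corresponding periodic schedule.

For any schedule, add the inequalities
$$h(\tau_i)\le\theta\tau_i+k\tau_i^p,\qquad h_e(s)\le h_e(\hat s)+\theta(s-\hat s).$$
The terms in $\theta$ cancel against those for $\hat\omega$, because the total time is fixed. This leaves $H-\hat H\le k(A-\hat A)$, so
$$
Q\ge\hat Q\,e^{-k(A-\hat A)}\ge\hat Q\,\big[1-k(A-\hat A)\big]. \tag{16}
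$$
Equality requires $\omega=\hat\omega$. Hence $\hat\omega$ is the only $\mu$-optimal schedule at $\mu=\kappa/(k\hat Q)$.

In the free ensemble, (15) reads $(N+1)\tau_*<L$. Appendix B shows that $J\tau_*<L$, so the condition holds for every $1\le N\le J-1$.

### C. The phase boundaries

Let $I_N$ be the set of $\mu$ for which some $\mu$-optimal schedule has $N$ resets. These sets are closed in $(0,\infty)$, since optimal runs have $\tau>\tau_0$. By Section VI A, they are intervals ordered by $N$. We now show that $I_0,\dots,I_J$ all have positive length.

- Every schedule obeys $Q\ge Q_0e^{-\gamma_pA}\ge Q_0(1-\gamma_pA)$. So for $\mu<\kappa/(\gamma_pQ_0)$, the only $\mu$-optimal schedule has no resets.
- For $1\le N\le J-1$, Section VI B gives a point that belongs to $I_N$ alone. The other sets are closed and finite in number, so $I_N$ contains a neighborhood of that point.
- As $\mu\to\infty$, every limit of $\mu$-optimal schedules minimizes $Q$, and has least cost among the schedules that do so. By Appendix B, this limit consists of $J+1$ equal runs. No run can shrink to zero, so $N=J$ for large $\mu$.

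Consequently $I_0,\dots,I_J$ cover $(0,\infty)$, with $I_{j-1}$ and $I_j$ meeting at a single point $\mu_j$, and $0<\mu_1<\dots<\mu_J$.

On $I_N$, the optimal schedule $\omega_N(\mu)$ with $N$ resets is unique and therefore continuous in $\mu$. For $N\ge1$, Eq. (13) gives $\mu=\kappa/(QG)$, where both $Q$ and $G$ have strictly negative derivatives in $A$. Thus $A$, $\tau$ and $P$ increase strictly with $\mu$. Setting $\lambda=\mu P$ gives (8) and part (a) of Theorem 2.

At $\mu_j$, exactly two schedules are optimal. They are the contact points of a common tangent in the $(C,P)$ plane. Define
$$
\lambda_j^-=\mu_jP\big(\omega_{j-1}(\mu_j)\big),\qquad\lambda_j^+=\mu_jP\big(\omega_j(\mu_j)\big). \tag{17}
$$
The schedule with more resets costs strictly more, so $\lambda_j^-<\lambda_j^+$. Between these values, the condition $P_{\rm s}=\lambda/\mu_j$ fixes the mixture uniquely and gives (9). Equation (10) expresses the tie between zero resets and one reset at $\mu_1$.

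Finally,
$$\lambda\,\frac{d^2\xi^*}{d\lambda^2}=-\frac{d\ln P^*}{d\ln\lambda}.$$
This equals $-1$ inside each window and $0$ in the phase without resets. In every other pure phase it lies in $(-1,0)$, including at the endpoints, because $\lambda=\mu P$ and both factors have positive derivatives in $A$. This proves part (c). ∎

## VII. Summary and outlook

We have minimized the profligacy over all position-independent resetting protocols, for cost exponents $0<n\le2$. In all four settings of Ref. [7], two periodic schedules suffice and the optimal cost and success probability vary continuously with the investment. For free searches, the phase diagram consists of $J(M)+1$ pure phases separated by coexistence windows.

For bridges with $M<5/4$, Eq. (6) reduces the problem to scalar optimizations and Theorem 3 identifies a growing family of phases, but we have not classified the full sequence. Exponents $n>2$ also remain open, since merging two runs can then increase the cost. It would be interesting to learn how the staircase changes when the target distance is random or the searcher can measure its position.

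## Appendix A: Properties of a single run

Put $z=1/\tau$ and $a=\sqrt z$, and let $\varphi$ be the standard normal density. We use the standard series and continued-fraction bounds for the normal integral [19]:
$$
q=2a\varphi(a)F(z),\qquad F(z)=\sum_{j\ge0}\frac{z^j}{(2j+1)!!}, \tag{A1}
$$
$$
\frac1{z+1}<\frac{1-q}{2a\varphi(a)}<\frac{z+2}{z(z+3)}<\frac1z. \tag{A2}
$$
By (A1),
$$\beta(\tau):=\tau h'(\tau)=\frac{a\varphi(a)}q=\frac1{2F(z)},$$
which increases from $0$ to $1/2$.

The function $1/h'=2\tau F(1/\tau)$ is a positive combination of distinct powers of $\tau$. Hence $\ln h'$ is strictly concave in $\ln\tau$. Equivalently,
$$
\epsilon=-\frac{\tau h''}{h'}=\frac{3-z}2-\beta \tag{A3}
$$
is strictly increasing. Its unique zero is the inflection point $\tau_c$.

It follows that
$$\frac h\beta=\int_0^1\frac{h'(t\tau)}{h'(\tau)}\,dt$$
is strictly increasing. This ratio is below one at $\tau_c$ and diverges as $\tau\to\infty$. It therefore equals one at a single point $\tau_*>\tau_c$, and $h/\tau$ increases before this point and decreases after it.

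At $\tau_0=10/21$, Eq. (A1) gives $F=2.1074\ldots$, $\beta=0.2372\ldots$ and $h=0.1593\ldots$. Thus $\epsilon(\tau_0)>0$ and $h(\tau_0)<\beta(\tau_0)\ln2=0.1644\ldots$. We conclude that
$$
\tau_c<\tau_0,\qquad h(\tau)<\beta(\tau)\ln2\quad\text{for }0<\tau\le\tau_0. \tag{A4}
$$

**Lemma 1.** *If $0<\tau\le\tau_0$, $\tau\le\tau'$ and $h'(\tau')\le h'(\tau)$, then*
$$
\frac{q(\tau+\tau')}{q(\tau)q(\tau')}-1<\tau\,[h'(\tau)-h'(\tau')]. \tag{A5}
$$

*Proof.* Put $b=\beta(\tau)$, $b'=\beta(\tau')\ge b$ and $v=b'\tau/\tau'\in(0,b]$. The right side of (A5) is $b-v$. Since $\beta$ increases,
$$h(\tau+\tau')-h(\tau')\ge b'\ln(1+v/b')\ge b\ln(1+v/b).$$
It therefore suffices to show that
$$(1+v/b)^{-b}<q(\tau)(1+b-v).$$
The left side is convex in $v$ and the right side is linear, so we need only check the endpoints. At $v=b$, the inequality is (A4). At $v=0$, it reads $h(\tau)<\ln(1+b)$, which follows from (A4) because $\ln(1+b)\ge b\ln2$ for $0\le b\le1$. ∎

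**Lemma 2.** *Let $k>0$, $\theta\ge0$ and $\psi(\tau)=h'(\tau)-\theta-kp\tau^{p-1}$.*

*(i) The function $\psi$ has at most two zeros, and at most one zero with $\psi'<0$.*

*(ii) If $\tau\ge\tau_0$, $\psi(\tau)=0$ and $\psi'(\tau)\ge0$, then $k\tau^p>1/q(\tau)-1$.*

*Proof.* The function $\ln h'-\ln(\theta+kp\tau^{p-1})$ is strictly concave in $\ln\tau$ and has the sign of $\psi$. This proves (i).

For (ii), the condition $\psi'\ge0$ reads
$$
kp(1-p)\tau^p\ge\beta\epsilon>0. \tag{A6}
$$
Also $\psi=0$ and $\theta\ge0$ give $kp\tau^p\le\beta$, so $p\le1-\epsilon$. By (A2),
$$
\frac1q-1<2\beta\,\frac{z+2}{z(z+3)}<\frac{2\beta}z. \tag{A7}
$$

Suppose first that $z\le1$. Then (A3) gives $1-\epsilon<z/2\le1/2$, and so $p(1-p)\le\epsilon(1-\epsilon)$. Equation (A6) yields $k\tau^p\ge\beta/(1-\epsilon)>2\beta/z$, as required.

Now suppose that $1\le z\le2.1$. Equation (A6) gives $k\tau^p\ge4\beta\epsilon$. Since $(2j+1)!!\le3^jj!$, we have $F\ge e^{z/3}$, and therefore
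$$2\epsilon-\frac{z+2}{z(z+3)}\ge3-z-e^{-z/3}-\frac2{3z}-\frac1{3(z+3)}.$$
The right side is concave in $z$. It exceeds $0.5$ at $z=1$ and exceeds $0.02$ at $z=2.1$, so it is positive throughout. The claim follows from (A7). ∎

## Appendix B: Derivation of periodicity

### 1. Existence

Merging two nonfinal runs of length at most $\tau_c/2$ does not increase $C$, since $p\le1$. It strictly decreases $Q$, since $h(0)=0$ and $h$ is strictly convex on $[0,\tau_c]$.

Every schedule is therefore dominated by one with $N\le1+2L/\tau_c$. These form a compact set if we admit runs of zero length, which can be discarded without changing $C$ or $Q$. Hence $W_\mu$ attains its minimum. So does $\xi$, on the convex hull of the corresponding compact set of pairs $(C,P)$.

### 2. Equal runs

Let $\omega$ be $\mu$-optimal with $N\ge1$, and put $k=\kappa/(\mu Q)$. Transferring time between runs shows that
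$$
h'(\tau_i)-kp\tau_i^{p-1}=\theta\qquad(i=1,\dots,N) \tag{B1}
$$
for a common $\theta\ge h_e'(s)\ge0$, with $\theta=h_e'(s)$ if $s>0$. Thus each $\tau_i$ is a zero of $\psi$.

*Runs of length at least $\tau_0$.* Delete a run of length $\tau$ and give its time to the final run. This saves $\kappa\tau^p$ and multiplies $Q$ by at most $1/q(\tau)$. Optimality requires $k\tau^p\le1/q(\tau)-1$. By Lemma 2(ii),
$$
\psi'(\tau_i)<0\quad\text{whenever }\tau_i\ge\tau_0. \tag{B2}
$$

*Shorter runs.* Suppose that two nonfinal runs have lengths $\tau\le\tau'$ with $\tau\le\tau_0$. By concavity of the power and (B1), merging them saves
$$
\kappa[\tau^p+\tau'^p-(\tau+\tau')^p]\ge\kappa p\tau(\tau^{p-1}-\tau'^{p-1})=\mu Q\,\tau[h'(\tau)-h'(\tau')]\ge0.
$$
By Lemma 1, the increase in $\mu Q$ is strictly smaller than this saving. That contradicts optimality.

Hence, if $N\ge2$, every nonfinal run exceeds $\tau_0$, and so $N<2.1L$. By (B2) and Lemma 2(i), these runs are all equal.

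The $\mu$-optimal schedules form a compact set lying on one line in the $(C,P)$ plane. Mixing the two extreme ones therefore reproduces any optimal pair. Finally,
$$-\lambda\ln P_{\rm s}\ge\lambda-\mu P_{\rm s}+\lambda\ln(\mu/\lambda),$$
with equality at $\mu=\lambda/P_{\rm s}$. Together with Proposition 1, this gives (6) and completes the proof of Theorem 1. ∎

### 3. The final run in the free ensemble

If $s<\tau$, exchanging the final run with another lowers $C$ and leaves $Q$ unchanged. So $s\ge\tau$, and (B1) gives
$$h'(\tau)-h'(s)=kp\tau^{p-1}>0.$$
In particular, $s>\tau$.

Merging a run with the final one saves $\kappa\tau^p\ge\mu Q\tau[h'(\tau)-h'(s)]$. By Lemma 1, this would lower $W_\mu$ if $\tau\le\tau_0$. Hence $\tau>\tau_0$, even when $N=1$. Equations (B1) and (B2) now give (13), since $\psi=p\tau^{p-1}(G-k)$.

### 4. The largest success probability

In the free ensemble, consider a schedule that minimizes $Q$, and discard any run of zero length. All its runs, including the last, have equal values of $h'$. If two had lengths $\tau<\tau'$, then $\tau<\tau_c<\tau_0$, and Lemma 1 shows that merging them would reduce $Q$. So the schedule consists of $K$ equal runs and has $H=Kh(L/K)$.

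Since $h/\tau$ has a single maximum, the equation
$$(j+1)h\big(L/(j+1)\big)=jh(L/j)$$
has a unique root $L_j$. It lies in $(j\tau_*,(j+1)\tau_*)$, and the left side is the larger exactly when $L>L_j$. This is Eq. (7), with $M_j=L_j^{-1/2}$.

The smallest maximizing $K$ is therefore $J+1$, and it is the only one unless $M$ is some $M_j$. It is also the cheapest, because $(K-1)(L/K)^p$ increases with $K$. Finally, $J\tau_*<L<(J+2)\tau_*$.

## Appendix C: Bridges

Here $1/h_e'(s)=\tfrac12s^2(e^{2/s}-1)$ is again a positive combination of distinct powers of $s$. As in Appendix A, $h_e$ is first convex and then concave, and $h_e/s$ has a single maximum. Substitution in $h_e=sh_e'$ locates it:
$$s_e=\frac2{\ln2},\qquad\gamma_e=\frac{(\ln2)^2}2<0.25<h(1)\le\gamma.$$

*Part (a).* Now $L\le16/25$. The function $[1-q(\tau)]/\tau$ is strictly increasing wherever $1-q<a\varphi(a)$. By (A2), this holds for $z\ge25/16$, because then $(z+2)/[z(z+3)]<1/2$. The function $e^{-2/s}/s$ is also strictly increasing on this range.

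Put $u=1-s/L$. The union bound and subadditivity of the cost give
$$
P(\omega)\le\sum_i[1-q(\tau_i)]+e^{-2/s}\le uP_1+(1-u)P_0,\qquad C(\omega)\ge c_nu^p\ge c_nu.
$$
The bound on $P$ is strict unless $\omega$ has no reset, or has a single reset at $t_f$. So every other schedule is strictly dominated by a mixture of these two.

The lower bound in (A2), together with $e^{M^2}\ge1+M^2$, gives $P_1/P_0>\sqrt{2/\pi}\,Me^{M^2/2}>1$. Minimizing $c_nf-\lambda\ln[P_0+f(P_1-P_0)]$ over $0\le f\le1$ gives (11).

*Part (b).* Take $\tau_B=\hat\tau(\gamma_e)$. For $N\ge1$, Section VI B supplies a value of $\mu$ with a unique optimal schedule, which has $N$ resets. By compactness and periodicity, all optimal schedules at nearby $\mu$ also have $N$ resets. Since $\mu=\lambda/P^*$ is continuous in $\lambda$, this gives an interval of investments. For $N=0$, the small-$\mu$ bound in Section VI C applies unchanged.

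*Part (c).* A final bridge of any length $s>0$ is strictly less successful than some sequence of free runs of the same total length. For $s\le16/25$, this is the inequality $P_1>P_0$ above. For larger $s$, divide the time into equal runs with length in $[16/25,32/25]$. At both ends of this interval, and hence throughout it, $h/\tau>0.36>\gamma_e$.

The unique minimizer of $Q$ therefore has $s=0$ and $J+1$ equal runs. As $\mu\to\infty$, the $\mu$-optimal schedules converge to it, and so they eventually have $N=J+1$. Since $k\to0$, Eq. (B1) gives $\theta\to h'(L/(J+1))>0$. If $s$ remained positive along a sequence, we would instead have $\theta=h_e'(s)\to0$. Hence $s=0$ for all large $\mu$. As $\mu\ge\lambda$, the claim follows. ∎

## Appendix D: Bounds for Poissonian resetting

Let $w$ be the probability of at least one reset under a Poissonian protocol with scaled rate $R=rt_f>0$. Let $ut_f$ be the time of the last reset.

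Given that a reset occurs, the density of $u$ is proportional to $e^{Ru}$ for RBM and to $e^{Ru}(1-u)^{-1/2}$ for RBB. Both are increasing, so the conditional mean of $u$ is at least $1/2$. Since $C\ge c_nu$, we obtain $\langle C\rangle\ge c_nw/2$. Also $P_{\rm s}-P_0\le wQ_0$. Therefore
$$
\xi(R)-\xi(0)\ge w\left(\frac{c_n}2-\lambda\frac{Q_0}{P_0}\right),
$$
which proves the first claim of Proposition 2.

In the free ensemble, $Q_0\simeq\sqrt{2/\pi}\,M$. At fixed $\lambda$ and small $M$, the best rate is therefore zero, and $\xi_{\rm Poi}=-\lambda\ln P_0\simeq\kappa\Lambda$.

For any protocol, the inequalities $-\ln P_{\rm s}\ge1-P_{\rm s}$ and $Q\ge Q_0e^{-\gamma_pA}$ give
$$
\xi\ge\kappa\min_{A\in\mathbb R}\big[A+\Lambda e^{-\gamma_pA}\big]=\frac\kappa{\gamma_p}\big[1+\ln(\gamma_p\Lambda)\big].
$$

For the matching upper bound, let $\bar\tau$ maximize $h/\tau^p$, and use $N=\lceil\ln\Lambda/h(\bar\tau)\rceil$ runs of this length. Then $N\bar\tau=o(L)$, so $q(L-N\bar\tau)\simeq Q_0$ and $Q\le[1+o(1)]Q_0/\Lambda$. Hence
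$$
\xi^*\le\kappa\left[\frac{\ln\Lambda}{\gamma_p}+\bar\tau^{\,p}+1+o(1)\right].
$$
The two bounds give (12). ∎

## References

1. M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).
2. M. R. Evans, S. N. Majumdar and G. Schehr, J. Phys. A **53**, 193001 (2020).
3. J. C. Sunil, R. A. Blythe, M. R. Evans and S. N. Majumdar, J. Phys. A **56**, 395001 (2023).
4. D. Gupta and B. Cleuren, *Optimizing cost through dynamic stochastic resetting*, arXiv:2410.22255.
5. P. Singh, *Emerging cost-time Pareto front for diffusion with stochastic return*, arXiv:2407.02071.
6. H. Meyer, *Optimal search strategies under finite resource constraints*, arXiv:2610.33316.
7. J. C. Sunil, R. A. Blythe, M. R. Evans and S. N. Majumdar, *Minimizing the profligacy of searches with reset*, arXiv:2404.00215.
8. B. De Bruyne, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. **128**, 200603 (2022).
9. M. Luby, A. Sinclair and D. Zuckerman, Inf. Process. Lett. **47**, 173 (1993).
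10. A. Pal, A. Kundu and M. R. Evans, J. Phys. A **49**, 225001 (2016).
11. A. Pal and S. Reuveni, Phys. Rev. Lett. **118**, 030603 (2017).
12. A. P. A. van Moorsel and K. Wolter, *Meeting deadlines through restart*, in MMB & PGTS 2004 (VDE Verlag, 2004), p. 155.
13. J.-H. Lorenz, PLoS ONE **11**, e0164605 (2016).
14. S. Belan, *Median and mode in first passage under restart*, arXiv:1906.05619.
15. F. J. Beutler and K. W. Ross, J. Math. Anal. Appl. **112**, 236 (1985).
16. B. De Bruyne and F. Mori, Phys. Rev. Research **5**, 013122 (2023).
17. O. Tal-Friedman, T. D. Keidar, S. Reuveni and Y. Roichman, Phys. Rev. Research **7**, 013033 (2025).
18. D. M. Topkis, Oper. Res. **26**, 305 (1978).
19. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972), Sec. 26.2.
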